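\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\pa}{\mathrm{pa}}

\begin{document}

\title{Cross-Letter Sharing and a Larger Achievable Region for Multiple Descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a new single-letter achievable region for the $L$-channel multiple descriptions problem. The combinatorial message sharing (CMS) region of Viswanatha, Akyol and Rose, which is the Zhang--Berger (ZB) region when $L=2$, pays for the dependence among its auxiliary variables once per source letter. In the scheme proposed here, one auxiliary symbol serves $k$ source letters. The payment is divided by $k$, at the price of explicit correction terms that vanish for $k=1$. The new region contains the CMS region and the Sperner set coding region of Shirani and Pradhan. For every $L\ge2$ we construct finite-alphabet sources for which it is complete to within a vanishing number of bits, while both earlier regions need a sum rate that is asymptotically larger by a factor of at least $\max\{3/2,\,L/(32\log_2L+17)\}$. This remains true when the earlier schemes are applied to blocks of any prescribed number of letters. We also prove that CMS never loses more than a factor $(L+1)/2$. Hence the worst-case loss of ZB in sum rate is exactly a factor $3/2$, and that of CMS is linear in $L$ up to a logarithm.
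\end{abstract}

\section{Introduction}

In the multiple descriptions (MD) problem, a source is encoded into $L$ messages, and each subset of the messages must support a reconstruction of prescribed quality. The rate-distortion (RD) region has no known single-letter characterization, even for $L=2$.

For two descriptions, El Gamal and Cover (EC) \cite{EGC} gave an achievable region which is complete for the quadratic Gaussian problem \cite{Ozarow} and in the absence of excess rate \cite{Ahlswede}. Zhang and Berger (ZB) \cite{ZB} enlarged it in 1987 by placing a common codeword in both descriptions. Theirs has remained the best known single-letter region. Very recently, Brolin, Chen and Liu \cite{BCL} showed that it is not complete. For a ternary source, they gave a computer-assisted proof that the two-letter extension of ZB lowers the sum rate by more than $1.2\times10^{-6}$ nats. Two-letter improvements had been found earlier for the Han--Kobayashi and Marton regions \cite{NXY,HLL}.

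For $L$ descriptions, Venkataramani, Kramer and Goyal \cite{VKG} used one common codeword and a refinement codeword for every subset. Viswanatha, Akyol and Rose \cite{CMS} strictly improved that region by combinatorial message sharing (CMS), which also gives every subset a common codeword. Random binning was brought to the problem in \cite{PPR} and combined with CMS in \cite{CMSB}. Shirani and Pradhan \cite{SP} generalized the binned schemes to Sperner set coding (SSC), and obtained further gains from coset codes in examples with three or more descriptions.

These results leave three questions. Is there a single-letter region larger than ZB? Can the loss of the known regions be substantial? Does some fixed number of letters remove the loss? We answer them as follows.
\begin{itemize}
\item We give a single-letter region, based on \emph{cross-letter sharing} (CLS), which contains the CMS and SSC regions (Theorem~\ref{thm:main}).
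\item For every $L\ge2$ we give a family of sources on which CLS is asymptotically complete (Theorem~\ref{thm:tight}). On this family CMS, SSC and their $b$-letter extensions, for any fixed $b$, asymptotically lose at least a factor
\begin{equation}
\gamma_L=\max\Bigl\{\frac32,\ \frac{L}{32\log_2L+17}\Bigr\}\label{eq:gamma}
\end{equation}
in sum rate (Theorem~\ref{thm:gap}). The additive loss is unbounded.
\item No scheme can improve the sum rate of CMS by more than a factor $(L+1)/2$ (Theorem~\ref{thm:limit}). The factor $3/2$ gained by CLS over ZB is therefore the largest possible.
\end{itemize}
No proof relies on computation. The sources we construct have very large alphabets, and we claim no gain for binary or Gaussian sources.

The construction draws on two ideas from outside MD coding. The first is that mutual information need not be extractable as common information \cite{GK}, and that the edges of random or expanding graphs are extreme examples of this \cite{CMRSV,MR}. Our Lemma~\ref{lem:lists} is a statement of this kind. The second is that one sparse random constraint can serve many independent instances at once, as in the counterexample of Feige and Verbitsky on parallel repetition \cite{FV}.

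Section~\ref{sec:prior} states the problem and the earlier regions. Section~\ref{sec:CLS} derives the new region. Section~\ref{sec:strict} proves the strict improvement, and Section~\ref{sec:limit} bounds the improvement that is possible. Technical lemmas are proved in the appendices.

\section{Formal Definitions and Prior Results}\label{sec:prior}

Alphabets are finite, logarithms are to base $2$, and $\KL$ denotes relative entropy. Let $\cL=\{1,\ldots,L\}$. Unless stated otherwise, $\cK$ and $\cS$ are non-empty subsets of $\cL$, and $R(\cK)=\sum_{l\in\cK}R_l$. We drop braces in subscripts. For a family $W=(W_j)_{j\in\cJ}$ of random variables and $\cA\subseteq\cJ$, we write $W_\cA=(W_j)_{j\in\cA}$. For numbers $(s_j)_{j\in\cJ}$ we write $s(\cA)=\sum_{j\in\cA}s_j$.

The source $X^n$ is iid with law $P_X$. Description $l$ is a function $J_l$ of $X^n$ taking at most $2^{nR_l}$ values. Decoder $\cK$ maps $(J_l)_{l\in\cK}$ to a sequence $\hat X_\cK^n$, which must satisfy $\frac1n\sum_i\E\, d_\cK(X_i,\hat X_{\cK,i})\le D_\cK$. The RD region $\RD^L$ is the closure of the set of tuples $(R_l,D_\cK)$ for which such a code exists, and its points are called achievable. We put $\Delta_\cK=\max d_\cK-\min d_\cK$.

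The \emph{$b$-letter extension} of an achievable region is obtained by applying it to the source $X^b$, with distortions averaged over the $b$ letters, and dividing the rates by $b$. It is again achievable.

\subsection{2-Channel MD}

The ZB region \cite{ZB}, in the equivalent form of \cite{Wang}, is the closure of the set of tuples satisfying
\begin{equation}
\begin{aligned}
R_l&\ge I(X;V,U_l),\qquad l=1,2,\\
R_1+R_2&\ge I(X;V)+I(X;V,U_1,U_2,U_{12})+I(U_1;U_2|V)
\end{aligned}\label{eq:ZB}
\end{equation}
and $D_\cK\ge\E\, d_\cK(X,\psi_\cK(U_\cK))$, for some auxiliary variables and functions $\psi_\cK$. The EC region is the case where $V$ is independent of $X$.

\subsection{$L$-Channel MD}

Both regions below use a family $W=(W_j)_{j\in\cJ}$ jointly distributed with $X$. Decoder $\cK$ recovers a subfamily $Y_\cK=W_{\cJ_\cK}$, where $\cJ_\cK$ increases with $\cK$. The distortion constraints are
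\begin{equation}
D_\cK\ge\E\, d_\cK\bigl(X,\psi_\cK(Y_\cK)\bigr).\label{eq:dist}
\end{equation}

\subsubsection{The CMS region}
The family consists of a variable $V_\cS$ for every $\cS$ and a refinement variable $U_\cK$ for every $|\cK|\ge2$. The variables $V_{\{l\}}$ form the base layer. Each variable $W_j$ has a set $\pa(j)$ of \emph{parents}, on which its codebook is conditioned. The parents of $V_\cS$ are the $V_{\cS'}$ with $\cS'\supsetneq\cS$. The parents of $U_\cK$ are the $V_\cS$ with $\cS\cap\cK\ne\emptyset$ and the $U_{\cK'}$ with $\cK'\subsetneq\cK$. The set $\cJ_\cK$ indexes the $V_\cS$ with $\cS\cap\cK\neq\emptyset$ and the $U_{\cK'}$ with $\cK'\subseteq\cK$.

Call $\cA\subseteq\cJ$ \emph{ancestral} if it contains the parents of its members. The sets $\cJ_\cK$ are ancestral, as are unions and intersections of ancestral sets. For ancestral $\cA$ define the \emph{dependence penalty}
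\[
\pi(\cA)=\sum_{j\in\cA}H(W_j|W_{\pa(j)})-H(W_\cA).
\]
Adding to $\cA$ an index $j$ whose parents lie in $\cA$ raises $\pi$ by $H(W_j|W_{\pa(j)})-H(W_j|W_\cA)\ge0$. Thus $\pi$ is non-negative and increasing. Each $V_\cS$ is given a rate $r_\cS\ge0$, and each $U_\cK$ the rate zero. The main theorem of \cite{CMS} states that a tuple is achievable if it satisfies \eqref{eq:dist} and
\begin{equation}
r(\cA)\ge I(X;W_\cA)+\pi(\cA)\quad\text{for all ancestral }\cA,\qquad R_l=\sum_{\cS\ni l}r_\cS.\label{eq:CMS}
\end{equation}
The closure of the set of these tuples is $\RD_{CMS}$.\footnote{In \cite{CMS} only the largest ancestral set with given $V$-variables is listed. The other constraints follow by monotonicity. Also, $\psi_\cK$ there depends on one variable, which is no restriction because a variable may be replaced by itself together with its parents. For the parents of $U_\cK$ we follow the codebook construction of \cite{CMS}. Conditioning on fewer shared variables can only shrink the region.} For $L=2$ it is the ZB region.

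\subsubsection{The SSC region}
Here $j$ ranges over the antichains of subsets of $\cL$ other than $\emptyset$, $\{\emptyset\}$ and $\{\cL\}$, and $j\in\cJ_\cK$ when $\cK$ contains a member of $j$. Codebook $j$ has rate $H(W_j)-s_j$, where $s_j\ge0$. Description $l$ carries a bin index of this codebook at rate $\rho_{j,l}\ge0$, which is zero unless $l$ lies in a member of $j$. By \cite{SP}, a tuple is achievable if it satisfies \eqref{eq:dist}, $R_l=\sum_j\rho_{j,l}$, and
\begin{align}
s(\cA)&\le H(W_\cA)-I(X;W_\cA),\label{eq:cover}\\
H(W_{\cJ_\cK}|W_\cB)&\le\sum_{j\in\cJ_\cK\setminus\cB}\Bigl(s_j+\sum_{l\in\cK}\rho_{j,l}\Bigr)\label{eq:pack}
\end{align}
for all $\cA\subseteq\cJ$, all $\cK$, and all $\cB$ with $\bigcup_{\cK'\subsetneq\cK}\cJ_{\cK'}\subseteq\cB\subseteq\cJ_\cK$. The closure of the set of these tuples is $\RD_{SSC}$.

\section{Cross-Letter Sharing}\label{sec:CLS}

We explain the idea for two descriptions, and then state and prove the general theorem.

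\subsection{2-Descriptions Scenario}

Take $V$ constant in \eqref{eq:ZB}. The sum rate has two parts. The term $I(X;U_1,U_2,U_{12})$ describes the source, and the term $I(U_1;U_2)$ only makes two independently drawn codewords fit each other. Now use codewords of length $n/k$ and repeat each symbol $k$ times. The codewords need to fit in only $n/k$ places, which suggests the sum rate
\begin{equation}
R_1+R_2\ge I(X;U_1,U_2,U_{12})+\frac1kI(U_1;U_2).\label{eq:two}
\end{equation}

The obstacle is that $k$ outputs of the backward channel $P(x|u_1,u_2,u_{12})$ with a common input are dependent, whereas $k$ source letters are independent. This dependence can be very weak when the auxiliary variables have much more entropy than $k$ source letters reveal about them. We bound it by a single-letter expression, which enters as a correction to the individual rates and the distortions. With these corrections \eqref{eq:two} is achievable.

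\subsection{$L$-Channel Case}

\begin{defn}
Let $W$ be jointly distributed with $X$, let $\cA\subseteq\cJ$, and let $k\ge1$ be an integer. Let $W'$ be a conditionally independent copy of $W$ given $W_\cA$. For a channel $\nu(x|w_\cA)$ that is positive wherever $P(x|w_\cA)$ is, put
\[
\Lambda_\nu(w,w')=\sum_x\frac{P(x|w)P(x|w')}{\nu(x|w_\cA)},
\]
with $0/0=0$. Define
\[
\lambda_k(\cA)=\inf_\nu\frac1k\log\E\bigl[\Lambda_\nu(W,W')^k\bigr],\qquad
I_k(\cA)=\min\Bigl\{I(X;W_\cA)+\lambda_k(\cA),\ \frac1kH(W_\cA)\Bigr\}.
\]
\end{defn}

These quantities have the following meaning, which is proved in Appendix A.

\begin{lem}\label{lem:couple}
We have $\lambda_k\ge0$ and $\lambda_1=0$. Moreover, $W$ can be coupled with an iid source block $X^k$ so that $I(X^k;W_\cA)\le kI_k(\cA)$ for all $\cA$, and
\[
\frac1k\sum_{i=1}^k\E\, d_\cK(X_i,\psi(W))\le\E\, d_\cK(X,\psi(W))+\Delta_\cK\sqrt{\lambda_k(\emptyset)/2}
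\]
for all $\cK$ and all functions $\psi$.
\end{lem}

\begin{thm}\label{thm:main}
Let $k\geq 1$, let $W$ be jointly distributed with $X$, and let
\[
D_\cK\ge\E\, d_\cK\bigl(X,\psi_\cK(Y_\cK)\bigr)+\Delta_\cK\sqrt{\lambda_k(\emptyset)/2}\qquad\text{for all }\cK.
\]
The tuple $(R_l,D_\cK)$ is achievable in each of the following cases.

(i) $W$ is indexed as in CMS, $R_l=\sum_{\cS\ni l}r_\cS$, and
\begin{equation}
r(\cA)\ge I_k(\cA)+\frac1k\pi(\cA)\qquad\text{for all ancestral }\cA.\label{eq:CLS}
\end{equation}

(ii) $W$ is indexed as in SSC, $R_l=\sum_j\rho_{j,l}$, and, for $\cA,\cK,\cB$ as in \eqref{eq:cover} and \eqref{eq:pack},
\[
s(\cA)\le\frac1kH(W_\cA)-I_k(\cA),\qquad
\frac1kH(W_{\cJ_\cK}|W_\cB)\le\sum_{j\in\cJ_\cK\setminus\cB}\Bigl(s_j+\sum_{l\in\cK}\rho_{j,l}\Bigr).
\]

The closed convex hull $\RD_{CLS}$ of all these tuples satisfies
\[
\RD_{CMS}\cup\RD_{SSC}\subseteq\RD_{CLS}\subseteq\RD^L.
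\]
\end{thm}

\begin{rem}
The region is single-letter in the sense that it is computed from the joint law of $W$ and one source symbol. The integer $k$ appears only as a scalar. As in \cite{CMS}, no bound on the auxiliary alphabets is asserted. A point with parameter $k$ lies in the $k$-letter extension of CMS or SSC, but Section~\ref{sec:strict} shows that no extension of fixed length contains $\RD_{CLS}$ for all sources.
\end{rem}

\begin{proof}
Take the coupling of Lemma~\ref{lem:couple} and regard $X^k$ as one source symbol. Let decoder $\cK$ output $\psi_\cK(Y_\cK)$ in all $k$ positions. By the lemma, its distortion is at most $D_\cK$.

The coupling preserves the law of $W$, and hence $\pi$ and every entropy that involves only $W$. In case (i),
\[
kr(\cA)\ge kI_k(\cA)+\pi(\cA)\ge I(X^k;W_\cA)+\pi(\cA),
\]
so the rates $kr_\cS$ satisfy \eqref{eq:CMS} for the source $X^k$. In case (ii), the numbers $ks_j$ and $k\rho_{j,l}$ satisfy \eqref{eq:cover} and \eqref{eq:pack} for $X^k$ in the same way. Thus $kR_l$ bits per $k$ letters suffice for description $l$. Since $\RD^L$ is closed and, by time sharing, convex, it contains $\RD_{CLS}$.

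For $k=1$ we have $\lambda_1=0$ and $I_1(\cA)=I(X;W_\cA)$, so the two cases reduce to CMS and SSC.
\end{proof}

\section{Strict Improvement}\label{sec:strict}

Fix $L\ge2$. Let $t$ be an integer that is large in terms of $L$, and set
\[
m=t^2,\qquad k=t^3,\qquad N=2^{t^5},\qquad\theta=4t^5,\qquad\eta=\frac{L\,2^{L(kt+m)}}{N}.
\]
For large $t$ we have $2\eta\le2^{-2t}$. Asymptotic notation refers to $t\to\infty$, and the error terms depend only on $L$ and $t$.

\subsection{A Source on Which CLS Is Asymptotically Complete}

Let $\Omega$ be the union of disjoint \emph{parts} $\Omega_1,\ldots,\Omega_L$, each of size $N$. The next lemma is proved in Appendix B.

\begin{lem}\label{lem:graph}
For large $t$ there is an $L$-partite graph on $\Omega$ with the following properties.

(G1) Any $j\le L-1$ vertices outside $\Omega_l$ have at least $N2^{-jm-1}$ common neighbors in $\Omega_l$.

(G2) If $A$ and $B$ are subsets of two different parts and $\min\{|A|,|B|\}\le2^m$, then at most $\theta\max\{|A|,|B|\}$ edges join $A$ to $B$.
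\end{lem}

Fix such a graph. A \emph{$\cK$-clique} is a set of pairwise adjacent vertices consisting of one vertex from each $\Omega_l$, $l\in\cK$. Let $P_0$ be the law of a random subset of $\Omega$ that contains each vertex independently with probability $2^{-t}$.

\begin{defn}\label{def:source}
Let $Z=\{Z_1,\ldots,Z_L\}$, with $Z_l\in\Omega_l$, be a uniformly random $\cL$-clique. The \emph{clique source} $X$ is the union of $Z$ and an independent set with law $P_0$. The reconstruction alphabet of decoder $\cK$ is the set of $\cK$-cliques. The distortion $d_\cK(x,\hat x)$ is $0$ if $\hat x\subseteq x$ and $1$ otherwise.
\end{defn}

So decoder $l$ must name a vertex of $X$ in $\Omega_l$, decoder $\{l,l'\}$ must name an edge inside $X$, and so on. The answers of different decoders need not agree.

\begin{thm}\label{thm:tight}
Consider the clique source with $D_\cK=2^{-t}$ for all $\cK$.

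(i) $\RD_{CLS}$ contains the point $R_1=\cdots=R_L=t+L^2/t$.

(ii) Every achievable point has $R_l\ge t-o(1)$ for all $l$.
\end{thm}

\begin{proof}
(i) In Theorem~\ref{thm:main}(i), take $V_{\{l\}}=Z_l$ with rate $t+L^2/t$. Let all other variables be constant, with rate zero. Decoder $\cK$ outputs $Z_\cK=\{Z_l:l\in\cK\}$, which always lies in $X$.

Let $\cA$ be ancestral. Then $W_\cA$ is equivalent to $Z_\cK$ for some $\cK$, which here may be empty. We have $P(x|z)=2^{tL}P_0(x)\mathbf 1\{z\subseteq x\}$, and we choose
\[
\nu(x|z_\cK)=2^{t|\cK|}P_0(x)\mathbf 1\{z_\cK\subseteq x\}.
\]
Suppose that $z$ and $z'$ agree on $\cK$ and in exactly $c$ other parts. Then $|z\cup z'|=2L-|\cK|-c$, so
\[
\Lambda_\nu(z,z')=2^{t(2L-|\cK|)}\,2^{-t|z\cup z'|}=2^{tc}.
\]
Given the other vertices of $Z$, the vertex $Z_l$ is uniform on their common neighbors in $\Omega_l$. By (G1) there are at least $N2^{-Lm}$ of these. Hence $\Pr(Z_l=Z'_l)\le2^{Lm}/N$ for $l\notin\cK$, and
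\[
\E\Lambda_\nu\le\E\Lambda_\nu^k\le1+2^{ktL}\cdot L2^{Lm}/N=1+\eta.
\]
Therefore $\lambda_k(\cA)\le2\eta$. In particular $\sqrt{\lambda_k(\emptyset)/2}\le2^{-t}$, so the distortion constraints hold. By Jensen's inequality,
\begin{equation}
I(X;Z_\cK)+\KL(P_X\|P_0)=t|\cK|+\E\log\frac{P(X|Z_\cK)}{\nu(X|Z_\cK)}\le t|\cK|+\log\E\Lambda_\nu\le t|\cK|+2\eta.\label{eq:info}
\end{equation}
By (G1) there are at least $\prod_{j=0}^{L-1}N2^{-jm-1}$ cliques on $\cL$. Thus
\[
\pi(\cA)\le\pi(\cJ)\le L\log N-H(Z)\le\binom L2m+L\le\frac{L^2m}{2}.
\]
If $\cK\neq\emptyset$, the right side of \eqref{eq:CLS} is therefore at most $t|\cK|+4\eta+L^2/(2t)\le|\cK|(t+L^2/t)=r(\cA)$. If $\cK=\emptyset$, it is zero. This proves (i).

(ii) We prove a bound that will be used again. Let $X^b$ be iid, and let $M=(M_1,\ldots,M_b)$ be random sets with $M_i\subseteq X_i$. Given $M$, the block $X^b$ lies in an event of $P_0^b$-probability $2^{-t\sum_i|M_i|}$. Also $\KL(P_X\|P_0)\le2\eta$, by \eqref{eq:info} with $\cK=\emptyset$. Hence
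\begin{equation}
I(X^b;M)=\E\,\KL(P_{X^b|M}\|P_0^b)-b\,\KL(P_X\|P_0)\ge t\sum_{i=1}^b\E|M_i|-2\eta b.\label{eq:name}
\end{equation}
By the point-to-point converse, $R_l\ge I(X;\hat X)$ for some $\{l\}$-clique $\hat X$ with $\Pr(\hat X\not\subseteq X)\le2^{-t}$. Apply \eqref{eq:name} with $b=1$ to $M=\hat X\cap X$. This set is determined by $\hat X$ and the error indicator. With $h$ the binary entropy function, we obtain $R_l\ge(1-2^{-t})t-2\eta-h(2^{-t})=t-o(1)$.
\end{proof}

\subsection{The Loss of CMS and SSC}

\begin{thm}\label{thm:gap}
Consider the clique source with $D_\cK=2^{-t}$ for all $\cK$, and let $1\le b\le\sqrt t$. Every point in the $b$-letter extension of $\RD_{CMS}$ or of $\RD_{SSC}$ satisfies
\[
R(\cL)\ge(\gamma_L-o(1))\,Lt,
\]
where $\gamma_L$ is given by \eqref{eq:gamma}.
\end{thm}

\begin{rem}
By Theorem~\ref{thm:tight}, CLS needs only $Lt+o(1)$ bits. So for every $L\ge2$ and all large $t$, the inclusion $\RD_{CMS}\cup\RD_{SSC}\subseteq\RD_{CLS}$ is strict. For $L=2$, ZB needs at least $3t-o(t)$ bits where $2t+o(1)$ suffice.
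\end{rem}

\textit{Intuition}: By \eqref{eq:name}, each vertex of $X$ that is named costs $t$ bits. Let $L=2$. If the two side decoders name non-adjacent vertices, the central decoder needs a third vertex. Making the side vertices adjacent costs either about $m\gg t$ bits of dependence penalty, or $t$ bits to let one side decoder know the vertex of the other. In every case the total is at least about $3t$. CLS pays the $m$ bits, but only once for $k\gg m$ letters.

The proof uses two lemmas, proved in Appendices B and C. The first makes the above alternative precise.

\begin{lem}\label{lem:lists}
Let $\alpha$ and $\beta$ be random vertices in two fixed, different parts, and let $Y$ be any finite random variable. There are lists $\Gamma_y(v)\subseteq\Omega$ of size at most $4\theta$, one for each vertex $v$ and each value $y$ of $Y$, such that
\[
\Pr\bigl(\alpha,\beta\text{ are adjacent},\ \beta\notin\Gamma_Y(\alpha),\ \alpha\notin\Gamma_Y(\beta)\bigr)\le\frac{I(\alpha;\beta|Y)+1}{m-\log\theta}.
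\]
\end{lem}

The second contains all that we need about the earlier regions. Write $Y_{\cK\wedge\cK'}=W_{\cJ_\cK\cap\cJ_{\cK'}}$ for the variables recovered by both decoders $\cK$ and $\cK'$.

\begin{lem}\label{lem:old}
For any source, the rate conditions of either CMS or SSC imply, for all $\cK,\cK'$ and all $l\ne l'$,
\begin{align}
I(X;Y_\cK)&\le R(\cK),\label{eq:a}\\
I(Y_\cK;Y_{\cK'}|Y_{\cK\wedge\cK'})&\le R(\cK)+R(\cK'),\label{eq:b}\\
I(X;Y_{l\wedge l'})+I(Y_l;Y_{l'}|Y_{l\wedge l'})+I(X;Y_{ll'})&\le R_l+R_{l'}.\label{eq:c}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
To account for the closure, it suffices to treat auxiliary variables that satisfy the CMS or SSC conditions for $X^b$, with rates $bR_l$ and distortions at most $2^{1-t}$. Since $\gamma_L\le L$, we may assume $R(\cL)\le L^2t$. Let $\hat X_{\cK,i}$ be the clique that decoder $\cK$ outputs for letter $i$, and let $\alpha_{\cK,l,i}$ be its vertex in $\Omega_l$.

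\textit{Step 1: The vertices that a decoder can name.}
Apply Lemma~\ref{lem:lists} to each pair $(\alpha_{\cK,l,i},\alpha_{\cK',l',i})$ with $l<l'$, taking $Y=Y_{\cK\wedge\cK'}$. Each pair gets its own lists. By \eqref{eq:b} and data processing, the exceptional event of the lemma has probability at most
\[
\frac{2bL^2t+1}{t^2-\log\theta}=o(1).
\]
Call letter $i$ \emph{good} if $\hat X_{\cK,i}\subseteq X_i$ for all $\cK$ and none of its exceptional events occurs. There are at most $L^24^L$ pairs per letter, so
\begin{equation}
\frac1b\sum_i\Pr(i\text{ is good})=1-o(1).\label{eq:good}
\end{equation}
Let $F$ record which letters are good. For each pair, and each of its two vertices, let $F$ also record whether that vertex lies in the list of the other and, if so, its position in a fixed ordering of that list. Then
\[
H(F)\le b\bigl(1+2L^24^L\log(4\theta+1)\bigr)=b\cdot O(\log t).
\]
Consequently, if sets $M_i\subseteq X_i$ are determined by $(Y_\cK,F)$, then \eqref{eq:name} and \eqref{eq:a} give
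\begin{equation}
\frac1b\sum_i\E|M_i|\le\frac{R(\cK)}{t}+o(1).\label{eq:count}
\end{equation}

For good $i$, let $\cN_{\cK,i}$ consist of $\hat X_{\cK,i}$ and of every $\alpha_{\cK',l',i}$ that is recorded as lying in the list of some $\alpha_{\cK,l,i}$. For other $i$, this set and all the sets defined below are taken to be empty. We have $\cN_{\cK,i}\subseteq X_i$. Since $Y_{\cK\wedge\cK'}$ is part of $Y_\cK$, the set $\cN_{\cK,i}$ is determined by $(Y_\cK,F)$. For good $i$,
\begin{equation}
u\in\hat X_{\cK,i}\text{ adjacent to }v\in\hat X_{\cK',i}\quad\Longrightarrow\quad v\in\cN_{\cK,i}\ \text{ or }\ u\in\cN_{\cK',i}.\label{eq:know}
\end{equation}

\textit{Step 2: The factor $3/2$.}
Fix $l<l'$ and put $Y=Y_{l\wedge l'}$. For good $i$, consider the two vertices output by the side decoders $l$ and $l'$. Let $M_i$ contain each of the two that is recorded as lying in the list of the other. Let $M_i'=\hat X_{l,i}\cup\hat X_{l',i}\cup\hat X_{ll',i}$.

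If the side vertices are adjacent, then $|M_i|\ge1$ and $|M'_i|\ge2$. If they are not, then $|M_i'|\ge3$, because $\hat X_{ll',i}$ is an edge. So $|M_i|+|M_i'|\ge3$ for every good $i$.

The tuple $M$ is determined by $(Y_l,F)$, and also by $(Y_{l'},F)$. Hence
\[
I(Y_l;Y_{l'}|Y)\ge I(Y_l;Y_{l'}|Y,F)-H(F)\ge H(M|Y,F)-H(F),
\]
and so
\[
I(X^b;Y)+I(Y_l;Y_{l'}|Y)\ge I(X^b;Y,F)+H(M|Y,F)-2H(F)\ge I(X^b;M)-2H(F).
\]
The tuple $M'$ is determined by $(Y_{ll'},F)$, so $I(X^b;Y_{ll'})\ge I(X^b;M')-H(F)$. Adding these bounds and using \eqref{eq:c}, \eqref{eq:name} and \eqref{eq:good}, we get
\[
R_l+R_{l'}\ge\frac tb\sum_i\E\bigl(|M_i|+|M_i'|\bigr)-O(\log t)\ge(3-o(1))\,t.
\]
Averaging over all pairs $l<l'$ gives $R(\cL)\ge(3/2-o(1))Lt$.

\textit{Step 3: The factor $L/(32\log L+17)$.}
By Step 2 we may assume $L\ge4$. Then $\kappa=\lceil2\log L\rceil$ is at most $L$. In this step $\cK$ ranges over the subsets of size $\kappa$, and $\operatorname{avg}_\cK$ denotes the average over them.

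Fix an outcome and a good letter $i$, and put $\cU_i=\bigcup_\cK\hat X_{\cK,i}$. Call $\cK$ \emph{small} if $|\cN_{\cK,i}|\le L/16$. The fraction of sets that are not small is at most $(16/L)\operatorname{avg}_\cK|\cN_{\cK,i}|$.

For each vertex $v$ that is output by some small set, choose one such set $\cK(v)$. Let $\cK$ be small. Any two vertices $u,v$ of $\hat X_{\cK,i}$ are adjacent, so \eqref{eq:know} gives $v\in\cN_{\cK(u),i}$ or $u\in\cN_{\cK(v),i}$. Also $v\in\cN_{\cK(v),i}$. Thus
\[
\sum_{v\in\hat X_{\cK,i}}\bigl|\hat X_{\cK,i}\cap\cN_{\cK(v),i}\bigr|\ge\kappa+\binom\kappa2 .
\]
So for some $v\in\cU_i$, at least $\lceil\kappa/2\rceil$ of the parts indexed by $\cK$ meet $\cN_{\cK(v),i}$. For a given $v$, at most $L/16$ parts meet $\cN_{\cK(v),i}$. The fraction of $\kappa$-subsets that contain at least $\lceil\kappa/2\rceil$ of these parts is at most
\[
\binom{\kappa}{\lceil\kappa/2\rceil}16^{-\lceil\kappa/2\rceil}\le2^{-\kappa}.
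\]
Hence the fraction of small sets is at most $2^{-\kappa}|\cU_i|$. Every good letter therefore satisfies
\[
1\le2^{-\kappa}|\cU_i|+\frac{16}{L}\operatorname{avg}_\cK|\cN_{\cK,i}|.
\]

Take expectations and average over $i$. The sets $\cU_i\subseteq X_i$ are determined by $(Y_\cL,F)$, and $\operatorname{avg}_\cK R(\cK)=\kappa R(\cL)/L$. By \eqref{eq:good} and \eqref{eq:count},
\[
1-o(1)\le\Bigl(2^{-\kappa}+\frac{16\kappa}{L^2}\Bigr)\frac{R(\cL)}t\le\frac{32\log L+17}{L^2}\cdot\frac{R(\cL)}{t}.
\]
This completes the proof.
\end{proof}

\textbf{Discussion:} Theorem~\ref{thm:gap} holds for every region that implies \eqref{eq:a}--\eqref{eq:c}, whatever the number and the alphabets of its auxiliary variables. We have not checked these inequalities for the coset-code layers of \cite{SP}, and we do not claim a comparison with them for $L\ge3$. Cross-letter sharing can, however, be added to other schemes. The proof of Theorem~\ref{thm:main} applies to any achievable region in which the source enters only through the distortions and through upper bounds on terms of the form $I(X;W_\cA)$. Likewise, Theorem~\ref{thm:main} may be applied to $X^2$, and it then contains the two-letter points of \cite{BCL}.

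\section{The Largest Possible Improvement}\label{sec:limit}

For given distortions, let $S$ and $S_{CMS}$ be the minimum sum rates in $\RD^L$ and $\RD_{CMS}$.

\begin{thm}\label{thm:limit}
For every source and all distortion measures, if $(R_1,\ldots,R_L)$ is achievable at distortions $(D_\cK)$, then $\RD_{CMS}$ contains $(R_1,\,R_1+R_2,\,\ldots,\,R_1+\cdots+R_L)$ at the same distortions. Consequently $S_{CMS}\le\frac{L+1}2S$.
\end{thm}

\begin{proof}
We use the standard single-letterization for successive refinement \cite{Rimoldi}. As $\RD_{CMS}$ is closed, it suffices to consider an actual code of length $n$. Let $T$ be uniform on $\{1,\ldots,n\}$ and independent of $X^n$, and put $X=X_T$ and $Q_l=(T,J_1,\ldots,J_l)$. Since the source is iid,
\[
I(X;Q_l)\le\frac1nI(X^n;J_1,\ldots,J_l)\le R_1+\cdots+R_l.
\]
Set $V_{\{l,\ldots,L\}}=Q_l$ with rate $R_l$, for $l=1,\ldots,L$. Let all other variables be constant, with rate zero. Apart from constants, an ancestral set $\cA$ consists of $Q_1,\ldots,Q_l$ for some $l\geq 0$. By the chain rule $\pi(\cA)=0$, so \eqref{eq:CMS} holds. Description $l$ has rate $R_1+\cdots+R_l$. Decoder $\cK$ recovers $Q_{\max\cK}$, which determines $\hat X_{\cK,T}$, so \eqref{eq:dist} holds.

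For the last claim, relabel the descriptions so that $R_1\le\cdots\le R_L$. The new sum rate is $\sum_l(L+1-l)R_l$, which is at most $\frac{L+1}2R(\cL)$ by Chebyshev's sum inequality.
\end{proof}

\begin{cor}
Let $G_L$ be the supremum of $S_{CMS}/S$ over all finite-alphabet $L$-channel problems with $0<S<\infty$. Then
\[
G_2=\frac32,\qquad\frac{L}{32\log L+17}\le G_L\le\frac{L+1}{2}.
\]
The same holds when CMS is replaced by its $b$-letter extension, for any fixed $b$.
\end{cor}

\begin{proof}
Theorems~\ref{thm:tight} and~\ref{thm:gap} give the lower bounds as $t\to\infty$. Theorem~\ref{thm:limit}, applied to the source $X^b$, gives the upper bounds.
\end{proof}

\section{Conclusion}

Sharing auxiliary symbols across source letters gives a single-letter region that contains the CMS and SSC regions and is strictly larger for every $L\ge2$. On the clique sources the new region is asymptotically complete. Its gain in sum rate over CMS there is the largest possible factor for two descriptions, and is within $O(\log L)$ of the largest possible factor in general. The source that defeats the $b$-letter extension depends on $b$. We do not know whether one finite-alphabet source defeats all finite extensions, nor the exact order of growth of $G_L$.

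\section*{Appendix A: Proof of Lemma~\ref{lem:couple}}

The proof combines the second-moment identity for mixtures \cite{IS} with Marton's coupling \cite{Marton}.

Given $W$, let $\tilde X_1,\ldots,\tilde X_k$ be independent with law $P(\cdot|W)$. Put
\[
\tau(\cA)=kH(X|W_\cA)-H(\tilde X^k|W_\cA)\ge0.
\]
For every admissible $\nu$ we have $H(X|W_\cA)\le-\E\log\nu(X|W_\cA)$. By Jensen's inequality,
\[
\tau(\cA)\le\E\log\frac{P(\tilde X^k|W_\cA)}{\prod_i\nu(\tilde X_i|W_\cA)}
\le\log\E\sum_{x^k}\frac{P(x^k|W_\cA)^2}{\prod_i\nu(x_i|W_\cA)}
=\log\E\bigl[\Lambda_\nu(W,W')^k\bigr].
\]
The equality holds because $P(x^k|W_\cA)^2=\E\bigl[\prod_iP(x_i|W)P(x_i|W')\,\big|\,W_\cA\bigr]$. Hence $0\le\tau(\cA)\le k\lambda_k(\cA)$. For $k=1$, the choice $\nu(x|w_\cA)=P(x|w_\cA)$ gives $\E\Lambda_\nu=1$, so $\lambda_1=0$. Further,
\begin{equation}
I(\tilde X^k;W_\cA)\le kH(X)-H(\tilde X^k|W_\cA)=kI(X;W_\cA)+\tau(\cA).\label{eq:tilde}
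\end{equation}

Now generate pairs $(\tilde X_i,X_i)$ for $i=1,\ldots,k$ in turn. Given the earlier pairs, use a maximal coupling of $P(\tilde x_i|\tilde x^{i-1})$ and $P_X$. Then $\tilde X^k$ has the law above and $X^k$ is iid. The inequalities of Pinsker and Jensen give $\Pr(X_i\ne\tilde X_i)\le\sqrt{I(\tilde X_i;\tilde X^{i-1})/2}$. Since $\sum_iI(\tilde X_i;\tilde X^{i-1})=\tau(\emptyset)$, concavity of the square root gives
\[
\frac1k\sum_i\Pr(X_i\ne\tilde X_i)\le\sqrt{\lambda_k(\emptyset)/2}.
\]

Finally draw $W$ from its conditional law given $\tilde X^k$, so that $W\leftrightarrow\tilde X^k\leftrightarrow X^k$ is a Markov chain. Each $(\tilde X_i,W)$ has the law of $(X,W)$, which gives the distortion bound. Data processing and \eqref{eq:tilde} give $I(X^k;W_\cA)\le kI(X;W_\cA)+k\lambda_k(\cA)$. Since also $I(X^k;W_\cA)\le H(W_\cA)$, the lemma follows. \hfill$\square$

\section*{Appendix B: Proofs of Lemmas~\ref{lem:graph} and~\ref{lem:lists}}

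\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Join each two vertices in different parts independently with probability $2^{-m}$.

In (G1), the number of common neighbors is binomial with mean $N2^{-jm}\ge\sqrt N$. By the Chernoff bound it is below half its mean with probability at most $e^{-\sqrt N/8}$. There are at most $L(LN+1)^L$ choices of the vertices and the part. So (G1) fails with probability $o(1)$.

In (G2), let $A$ and $B$ be non-empty and put $a=\max\{|A|,|B|\}$. The number of edges is binomial with mean $|A||B|2^{-m}\le a$. It reaches $\theta a$ with probability at most $(e/\theta)^{\theta a}\le2^{-\theta a}=N^{-4a}$. For given $a$ there are at most $L^2N^{2a}$ pairs $(A,B)$. So (G2) fails with probability at most $L^2\sum_{a\ge1}N^{-2a}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Let $\alpha\in\Omega_l$ and $\beta\in\Omega_{l'}$, and condition on $Y=y$. Let $A$ and $B$ be the sets of values of $\alpha$ and of $\beta$ that have probability greater than $2^{-m}$. Both sets have size at most $2^m$.

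By (G2), every non-empty subgraph of the bipartite graph between $A$ and $\Omega_{l'}$ has a vertex of degree at most $2\theta$. Delete such vertices one at a time, and put in the list of each vertex the neighbors it has when it is deleted. Do the same for the graph between $\Omega_l$ and $B$. The lists now have size at most $4\theta$. Every edge between $\Omega_l$ and $\Omega_{l'}$ that meets $A\cup B$ has one end in the list of the other.

It remains to bound the probability $p_y$ that $(\alpha,\beta)$ is an edge which avoids $A\cup B$. We use the decomposition into flat distributions of \cite{CG}. The law of $\alpha$, restricted to $\Omega_l\setminus A$, lies in the polytope $\{q:0\le q(v)\le2^{-m},\ \sum_vq(v)\le1\}$. The extreme points of this polytope are the vectors $2^{-m}\mathbf 1_{A'}$ with $|A'|\le2^m$. The same holds for $\beta$. By bilinearity and (G2), the event in question has probability at most $2^{-2m}\cdot\theta2^m=\theta2^{-m}$ under the product of the two marginals. Data processing for relative entropy then gives
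\[
I(\alpha;\beta|Y=y)\ge p_y(m-\log\theta)-1.
\]
Averaging over $y$ proves the lemma.
\end{proof}

\section*{Appendix C: Proof of Lemma~\ref{lem:old}}

For CMS, define $s_j=H(W_j|W_{\pa(j)})-r_j$, where $r_j$ is the rate of $W_j$. For SSC, the $s_j$ are given. In both cases put $\varphi(\cA)=H(W_\cA)-s(\cA)$. As $s$ is additive,
\begin{equation}
\varphi(\cA)+\varphi(\cB)=\varphi(\cA\cup\cB)+\varphi(\cA\cap\cB)+I(W_\cA;W_\cB|W_{\cA\cap\cB}).\label{eq:mod}
\end{equation}
We claim three facts.
\begin{itemize}
\item[(F1)] $\varphi(\cA)\ge I(X;W_\cA)$ whenever $\cA=\cJ_\cK\cup\cJ_{\cK'}$ or $\cA=\cJ_\cK\cap\cJ_{\cK'}$, with $\cK=\cK'$ allowed.
\item[(F2)] $\varphi(\cJ_\cK)\le R(\cK)$.
\item[(F3)] $\varphi(\cJ_l)+\varphi(\cJ_{l'})+\varphi(\cJ_{ll'})-\varphi(\cJ_l\cup\cJ_{l'})\le R_l+R_{l'}$.
\end{itemize}
These prove the lemma. Facts (F1) and (F2) give \eqref{eq:a}, and together with \eqref{eq:mod} they give \eqref{eq:b}. By \eqref{eq:mod}, the left side of (F3) equals $\varphi(\cJ_l\cap\cJ_{l'})+I(Y_l;Y_{l'}|Y_{l\wedge l'})+\varphi(\cJ_{ll'})$, so (F1) and (F3) give \eqref{eq:c}.

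1) \textbf{Proof for CMS}: For ancestral $\cA$ we have $\varphi(\cA)=r(\cA)-\pi(\cA)$, so (F1) is \eqref{eq:CMS}. Fact (F2) follows from $\pi\ge0$ and $r(\cJ_\cK)\le R(\cK)$. The set $\cJ_{ll'}$ is obtained from $\cJ_l\cup\cJ_{l'}$ by adding $U_{ll'}$, which has rate zero and has exactly $\cJ_l\cup\cJ_{l'}$ as its parents. Hence $\varphi(\cJ_{ll'})=\varphi(\cJ_l\cup\cJ_{l'})$, and (F3) follows from (F2).

2) \textbf{Proof for SSC}: Fact (F1) is \eqref{eq:cover}. For (F2), list the non-empty subsets of $\cK$ as $\cK_1,\cK_2,\ldots$ in order of non-decreasing size. Put $\cB_0=\emptyset$ and $\cB_i=\cB_{i-1}\cup\cJ_{\cK_i}$. Apply \eqref{eq:pack} to decoder $\cK_i$ with $\cB=\cJ_{\cK_i}\cap\cB_{i-1}$. Since conditioning reduces entropy,
\[
\varphi(\cB_i)-\varphi(\cB_{i-1})\le\sum_{j\in\cB_i\setminus\cB_{i-1}}\ \sum_{l\in\cK}\rho_{j,l}.
\]
The last $\cB_i$ is $\cJ_\cK$, so summing over $i$ gives (F2). Finally, \eqref{eq:pack} for the decoders $l$, $l'$ and $\{l,l'\}$ gives
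\[
\varphi(\cJ_l)\le\sum_{j\in\cJ_l}\rho_{j,l},\qquad
\varphi(\cJ_{l'})\le\sum_{j\in\cJ_{l'}}\rho_{j,l'},\qquad
\varphi(\cJ_{ll'})-\varphi(\cJ_l\cup\cJ_{l'})\le\sum_{j\notin\cJ_l\cup\cJ_{l'}}(\rho_{j,l}+\rho_{j,l'}).
\]
No bin rate appears twice on the right sides, so their sum is at most $R_l+R_{l'}$. This is (F3). \hfill$\square$

\end{document}
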